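# Max-flow min-cut in simplicial complexes without linear programming duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxwell and Nayyeri derived a max-flow min-cut theorem for simplicial complexes from linear programming duality. We prove it from first principles in about half a page. We minimize a quadratic function on the box of capacities. Its gradient is the coboundary of a cut, and the minimizer saturates that cut. A pigeonhole argument on sign patterns finishes the proof. We also give short proofs of their Ford–Fulkerson theorems, and obtain both of their NP-hardness theorems for integral flows and combinatorial cuts from one explicit complex.

## 1. The theorem

Let $K$ be a finite simplicial complex of dimension $d\ge1$, and let $K_d$ be its set of $d$-simplices. Each simplex has a prescribed orientation, as an arc of a directed graph does. We identify chains and cochains with real vectors carrying the standard inner product. We write $\partial$ for the boundary map on $d$-chains and $\delta=\partial^{T}$, so that $\delta p(\sigma)=\langle p,\partial\sigma\rangle$. Put $x^-=\max(-x,0)$.

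A *network* consists of $K$, capacities $c\colon K_d\to[0,\infty)$, and a nonzero null-homologous $(d-1)$-cycle $\gamma$. (If $\gamma=0$, there are no cuts and the flow problem is trivially unbounded.) The following notions are those of [MN].

- A **flow** of **value** $k$ is a $d$-chain $f$ with $\partial f=k\gamma$. It is **feasible** if it lies in the box
$$B=\{f: 0\le f(\sigma)\le c(\sigma)\text{ for all }\sigma\in K_d\}.$$
- A **cut** is a $(d-1)$-cochain $p$ with $\langle p,\gamma\rangle=-1$. Its directed **capacity** is
$$\operatorname{cap}(p)=\sum_{\sigma\in K_d}c(\sigma)\,\delta p(\sigma)^-.$$
- A **combinatorial cut** is a subset of $K_d$ that meets the support of every chain with boundary $\gamma$. A **directed combinatorial cut** need only meet the support of every nonnegative such chain.

The cut program of [MN] is
$$\text{minimize }\langle c,y\rangle\quad\text{subject to}\quad \delta p+y\ge0,\quad y\ge0,\quad\langle p,\gamma\rangle=-1. \tag{LP2}$$
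Their formulation has one more variable, belonging to an auxiliary cell $\Sigma$ with $\partial\Sigma=-\gamma$. That variable has infinite cost and is therefore zero, so we omit it.

**Theorem 1** (max-flow min-cut; [MN, Section 4.1 and Theorem 4.3]). *In every network the following hold.*

**(a)** *The maximum value of a feasible flow equals the minimum capacity of a cut, and both are attained.*

**(b)** *This number is also the optimum of* (LP2). *If $(p,y)$ is an optimal solution, then $p$ is a cut of minimum capacity, $y(\sigma)=\delta p(\sigma)^-$ whenever $c(\sigma)>0$, and the support of $y$ is a directed combinatorial cut.*

The qualification $c(\sigma)>0$ is not stated in [MN], but it is necessary: a coordinate of $y$ with zero cost can be increased freely.

## 2. Previous work and what is new

Latorre [L] asked for a max-flow min-cut theorem in simplicial complexes, and Maxwell and Nayyeri answered with Theorem 1. They adjoin $\Sigma$, write the flow problem in block-matrix form, and dualize it. They then interpret the dual through two lemmas and a proposition that invokes the Hodge decomposition. I know of no later simplification of this proof.

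In that argument, the equality in (a) and the existence of a minimum cut come from strong linear programming duality. That cited theorem contains the difficulty. The short proofs of it that I know each need further machinery:

- The usual route proves that finitely generated cones are closed, deduces Farkas' lemma by separation, and applies the lemma to an auxiliary system. Kager [Kg] gives a particularly short treatment of the first two stages.
- Ambrus [A] uses separation and a description of the polar of a polyhedron.
- Forsgren and Wright [FW] avoid Farkas' lemma by perturbing the constraints and analyzing independent sets of active constraints.

**The contribution of this paper is a direct proof of Theorem 1 that needs none of these stages.** It uses one gradient computation, compactness of a box, and the pigeonhole principle. There is no separation theorem, elimination, induction, choice of basis, or separate treatment of degenerate cases.

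The quadratic penalty that we use is classical. Beltrami [Bl] and McShane [Mc] used penalties to prove multiplier rules. It is also known that, for a solvable linear program, a finite quadratic penalty yields an exact dual solution; see Bertsekas [Bt] and Mangasarian [Ma]. We borrow the idea but assume none of these results. The proof is short because it never takes a limit of the multipliers, which here are the cuts. Only their sign patterns matter, so we do not have to bound them.

Section 3 is the entire proof of Theorem 1. Sections 4 and 5 are independent supplements:

- Section 4 proves the Ford–Fulkerson theorems of [MN] without their lemma on vertices of the flow polytope.
- Section 5 replaces their two separate reductions for integral flows and combinatorial cuts by one construction.

The remaining results of [MN], such as those for embedded or relatively torsion-free complexes, are not treated here.

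## 3. Proof of Theorem 1

For every cut $p$ and every flow $f$ of value $k$,
$$k=-\langle p,\partial f\rangle=-\sum_{\sigma}\delta p(\sigma)f(\sigma). \tag{1}$$
Say that a chain $f\in B$ **saturates** $p$ if
$$f(\sigma)=c(\sigma)\ \text{ wherever }\delta p(\sigma)<0,\qquad f(\sigma)=0\ \text{ wherever }\delta p(\sigma)>0.$$
For a feasible flow, a term-by-term comparison in (1) gives $k\le\operatorname{cap}(p)$, with equality if $f$ saturates $p$. To prove (a), it therefore suffices to find a feasible flow that saturates some cut.

**Step 1: chains that saturate cuts.** Split the boundary of an arbitrary $d$-chain orthogonally:
$$\partial f=v(f)\,\gamma+\ell(f),\qquad v(f)=\frac{\langle\partial f,\gamma\rangle}{\|\gamma\|^2},\qquad \ell(f)\perp\gamma.$$
The maps $v$ and $\ell$ are linear, and $f$ is a flow exactly when its *leak* $\ell(f)$ is zero. For $N=1,2,\dots$, let $f_N$ minimize
$$\Phi_N(f)=\tfrac N2\|\ell(f)\|^2-v(f)$$
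on the compact box $B$, and put
$$p_N=N\ell(f_N)-\gamma/\|\gamma\|^2.$$
Since $\ell(f_N)\perp\gamma$, the cochain $p_N$ is a cut. For the same reason, the partial derivative of $\Phi_N$ at $f_N$ in the coordinate $\sigma$ is
$$N\langle\ell(f_N),\ell(\sigma)\rangle-v(\sigma)=\langle p_N,\partial\sigma\rangle=\delta p_N(\sigma).$$
At a minimum on a box, a coordinate with negative partial derivative is at its upper bound, and one with positive partial derivative is at its lower bound. Thus $f_N$ saturates $p_N$.

**Step 2: removing the leak.** Since $\Phi_N(f_N)\le\Phi_N(0)=0$,
$$\|\ell(f_N)\|^2\le\frac2N\max_B v\longrightarrow0.$$
The vectors $\delta p_N$ have only finitely many possible sign patterns, and $B$ is compact. Pass to a subsequence on which the sign pattern is constant and $f_N$ converges to some $f\in B$. Then $\ell(f)=0$, so $f$ is a feasible flow.

Let $p$ be any one of the cuts in this subsequence. Saturation depends only on the signs of $\delta p$, so every $f_N$ in the subsequence saturates $p$. Hence their limit $f$ saturates $p$. This proves (a).

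**Part (b).** The constraints of (LP2) say exactly that $p$ is a cut and $y\ge(\delta p)^-$. Hence $\langle c,y\rangle\ge\operatorname{cap}(p)$, with equality if and only if $y=(\delta p)^-$ wherever $c>0$. Together with (a), this proves every assertion except the one about the support.

For that assertion, let $f\ge0$ have boundary $\gamma$. By (1) with $k=1$, some $\sigma$ has $f(\sigma)>0$ and $\delta p(\sigma)<0$. Then $y(\sigma)>0$, so the support of $y$ meets the support of $f$. ∎

**Remark (undirected capacities).** Replace $B$ by the box $-c\le f\le c$, and in the definition of saturation replace $f(\sigma)=0$ by $f(\sigma)=-c(\sigma)$. The same proof shows that the maximum value of a flow in this box equals the minimum over all cuts of $\sum_\sigma c(\sigma)|\delta p(\sigma)|$. This sum is called the *size* of $p$ in [MN].

## 4. The Ford–Fulkerson algorithm

An **augmenting chain** for a feasible flow $f$ is a chain $\Gamma$ with $\partial\Gamma=\gamma$ such that
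$$\Gamma(\sigma)\ge0\ \text{ wherever }f(\sigma)=0,\qquad \Gamma(\sigma)\le0\ \text{ wherever }f(\sigma)=c(\sigma).$$
In the language of [MN], it is a nonnegative chain with boundary $\gamma$ on the simplices of positive residual capacity.

Let $H_f=\{\sigma:0<f(\sigma)<c(\sigma)\}$. Call $f$ **reduced** if no nonzero flow, feasible or not, is supported in $H_f$. This is the acyclicity condition of [MN], with the auxiliary cell $\Sigma$ counted as half-saturated.

Start with $f=0$, which is reduced. While an augmenting chain exists, perform the following round.

1. Add to $f$ the largest multiple of an augmenting chain that keeps $f$ in $B$.
2. While $f$ is not reduced, choose a nonzero flow $h$ supported in $H_f$, with its sign chosen so that its value is nonnegative. Add to $f$ the largest multiple of $h$ that keeps $f$ in $B$.

**Theorem 2** ([MN, Theorems 6.3 and 6.6]). *A feasible flow is maximum if and only if it has no augmenting chain. The algorithm above halts with a maximum flow.*

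*Proof.* The first statement is proved as in [L] and [MN]. If $\Gamma$ is augmenting, then $f+\varepsilon\Gamma$ is feasible for small $\varepsilon>0$ and has larger value. Conversely, if a feasible flow $g$ has larger value than $f$, then $(g-f)/(v(g)-v(f))$ is augmenting.

Each pass through step 2 strictly shrinks $H_f$ and does not lower the value. So each round ends, after at most $|K_d|$ passes, with a reduced flow of strictly larger value.

Record for each simplex whether $f$ is at its lower bound, at its upper bound, or strictly between them. Two reduced flows with the same record differ by a flow supported in $H_f$, so they are equal. Hence there are at most $3^{|K_d|}$ reduced flows, and the algorithm halts. Its output is maximum by the first statement. ∎

## 5. One construction for both hardness theorems

**Theorem 3.** *For every fixed $d\ge2$, the following problems are NP-hard, even with unit capacities:*

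**(a)** *computing a maximum integral feasible flow;*

**(b)** *computing a combinatorial cut, directed or undirected, of minimum total capacity.*

Part (a) for $d=2$ is [MN, Theorem 4.4]. It is proved there from 3-coloring, using a punctured sphere, color disks, tubes and projective planes. Part (b) is [MN, Theorem 3.1], whose reduction identifies triangles in disks that share a boundary. Bauer, Rathod and Zehavi [BRZ] prove NP-hardness and W[1]-hardness of the undirected cut problem over $\mathbb Z_2$.

We keep the idea from [MN] of disks with a common boundary. We build the disks without identifications, which lets us list all flows explicitly. We reduce from two standard NP-complete problems [Kp, GJ]:

- *Set Packing:* given finitely many finite sets and an integer $q$, are $q$ of the sets pairwise disjoint?
- *Exact Cover by 3-Sets:* given triples in a set of size $3q$, do $q$ of them partition it?

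The second is the classical starting point for hardness of finding sparse solutions to linear equations [GJ]. Roos Hoefgeest and Slot [RS] use it for a different homological cut problem.

### The complex

Let $S_1,\dots,S_n\subseteq\{1,\dots,m\}$, with $n\ge1$. Let $Z$ be the $(d-2)$-fold suspension of a polygonal cycle with $\max(m,3)$ edges. This is a triangulated $(d-1)$-sphere with at least $m$ facets. Let $\gamma$ be the sum of its coherently oriented facets, and choose distinct facets $\tau_1,\dots,\tau_m$.

For a new vertex $a$, write $a*z$ for the cone over a chain $z$, so that $\partial(a*z)=z-a*\partial z$. Using new vertices $w_1,\dots,w_m,a_1,\dots,a_n$, define
$$t_i=w_i*\tau_i,\qquad \gamma_j=\gamma-\sum_{i\in S_j}\partial t_i,\qquad D_j=a_j*\gamma_j+\sum_{i\in S_j}t_i.$$
Call the simplices $t_i$ **ears**. The chain $\gamma_j$ is the fundamental cycle of the sphere $Z_j$ obtained from $Z$ by subdividing each facet $\tau_i$, for $i\in S_j$, with center $w_i$. For $d=2$, the ears are triangles standing on the sides of a polygon, and $\gamma_j$ goes around the polygon with a detour over each ear in $S_j$.

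Let $K$ consist of the ears, the simplices of the cones $a_j*\gamma_j$, and all their faces. Orient each $d$-simplex as it occurs above, and give it capacity $1$. The construction takes polynomial time. Each $D_j$ has coefficients in $\{0,1\}$ and satisfies $\partial D_j=\gamma$.

**Lemma 4.** *The flows in $K$ are exactly the chains $f=\sum_jx_jD_j$ with $x\in\mathbb R^n$. Such a flow has value $\sum_jx_j$, has coefficient $x_j$ throughout the $j$th cone, and satisfies*
$$f(t_i)=\sum_{j:\,i\in S_j}x_j.$$

*Proof.* Let $f$ be a flow. A $(d-1)$-face containing $a_j$ does not occur in $\gamma$. It lies in exactly two $d$-simplices, the cones over two adjacent facets of $Z_j$, and has opposite signs in their boundaries. So $f$ agrees on these two simplices. The facets of $Z_j$ are connected under adjacency, so $f$ has a constant coefficient $x_j$ on the $j$th cone.

Now $g=f-\sum_jx_jD_j$ is a flow supported on the ears. A $(d-1)$-face of $t_i$ containing $w_i$ occurs in no other ear and not in $\gamma$. Hence $g(t_i)=0$ for every $i$, and $g=0$. The other assertions follow directly from the definition of $D_j$. ∎

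### Proof of Theorem 3

**(a)** By Lemma 4, a flow is integral and feasible exactly when each $x_j$ is $0$ or $1$ and the sets $S_j$ with $x_j=1$ are pairwise disjoint. Its value is the number of these sets. So a maximum integral flow solves Set Packing.

**(b)** Given triples $T_1,\dots,T_m\subseteq\{1,\dots,3q\}$, take $n=3q$ and $S_j=\{i:j\in T_i\}$.

A combinatorial cut of either kind must meet the supports of all $3q$ chains $D_j$. The ear $t_i$ belongs to exactly three of them, namely those with $j\in T_i$. Every other $d$-simplex belongs to exactly one. So a combinatorial cut with at most $q$ simplices consists of $q$ ears whose triples form an exact cover.

Conversely, suppose the triples $T_i$, for $i\in I$, form an exact cover. By Lemma 4, every chain $f$ with $\partial f=\gamma$ satisfies
$$\sum_{i\in I}f(t_i)=\sum_{j=1}^{3q}x_j=1.$$
These $q$ ears therefore form a combinatorial cut of both kinds. Thus either minimum is at most $q$ if and only if an exact cover exists. ∎

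**Example.** Take $S_1=\{1,2\}$, $S_2=\{2,3\}$ and $S_3=\{1,3\}$.

- The maximum integral flow has value $1$, since any two of the sets intersect.
- The maximum flow has value $3/2$. The three ear constraints sum to $2\sum_jx_j\le3$, and $x_1=x_2=x_3=1/2$ attains this bound.
- A minimum combinatorial cut of either kind has size $2$. No simplex lies in all three $D_j$, while $t_1$ together with any simplex of the second cone suffices.

So neither side of Theorem 1(a) can be replaced by its discrete version.

The example also shows why we use exact covers rather than hitting sets. The set $\{t_1,t_2\}$ meets every $D_j$, but it misses $D_2+D_3-D_1$, which also has boundary $\gamma$.
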